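\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CP}{\mathbf CP}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Cont}{\mathrm{Cont}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}

\title{Higher analytic torsion of contact sphere bundles and cohomology of contactomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke used the torsion form of Bismut and Lott to define classes $\cT_{4k}\in H_c^{4k}(\Diff(S^{2n-1}),\R)$. He detected those with $2k\le n$ on lattices in $SU(n,1)$, which act by contactomorphisms. We show that for $n\ge3$, and for any contact structure on the sphere, all the classes $\cT_{4k}$, $k\ge1$, are algebraically independent on the discrete group of contactomorphisms supported in any given nonempty open set. The condition $n\ge 3$ is sharp. As a consequence, no nonconstant polynomial in these classes is bounded.
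\end{abstract}

\section{Introduction}

Let $E\to B$ be a smooth fibre bundle with fibre $S^{2n-1}$. A horizontal distribution and a vertical metric determine the analytic torsion form of Bismut and Lott \cite{BL}. Bunke \cite{Bu} observed that this form is closed when all fibres have volume one. It then defines characteristic classes $\cT_{4k}(E)\in H^{4k}(B,\R)$. For an oriented circle bundle with Euler class $e$ one has
\begin{equation}\label{circle}
\cT_{4k}(E)=q_k\,e^{2k},
\end{equation}
where $q_k$ is a nonzero multiple of $\zeta(2k+1)$; see \cite{BL,Bu}.

By integrating the torsion form over simplices of metrics, Bunke also obtained classes $\cT_{4k}\in H_c^{4k}(\Diff(S^{2n-1}),\R)$. His main theorem says that they are nonzero for $0<2k\le n$. The proof restricts them to a cocompact lattice in $SU(n,1)$. It therefore shows that, in this range, they survive on the discrete group of contactomorphisms of the standard sphere.

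For general diffeomorphisms the bound on $k$ is no longer needed. Morita \cite{Mor} showed that all powers of the Euler class are nonzero on flat circle bundles. Nariman \cite{N2} showed that the sphere bundles associated with the Hopf action are cobordant to flat bundles. With Bunke's formula for linear bundles, this gives $\cT_{4k}\ne0$ for all $k$ and $n$. For $S^3$, Prigge \cite{Pr} proved that the Euler class and $p_1$ are algebraically independent on flat bundles.

On linear bundles, however, all torsion classes are polynomials in the first $n$ of them. Nonlinear bundles with nonzero torsion are known in a range of degrees which grows with $n$; see Farrell and Hsiang \cite{FH}, Igusa \cite{I1}, and Krannich and Randal-Williams \cite{KR}. For topological Pontryagin classes of sphere bundles, independence in all degrees is due to Galatius and Randal-Williams \cite{GR}.

We construct nonlinear bundles in every degree, with a fixed fibre and with a much smaller structure group. Let
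$$G=\Cont_c(\R^{2n-1})$$
be the group of compactly supported contactomorphisms of standard contact space. It acts on $S^{2n-1}=\R^{2n-1}\cup\{\infty\}$. Let $u$ be the generator of the cohomology of complex projective space.

\begin{theorem}\label{theo1}
Let $n\ge3$ and $k\ge1$. There are an integer $r\ge1$ and a smooth bundle $E\to\CP^{2k}$ with fibre $S^{2n-1}$ and structure group $G$ such that
$$\cT_{4k}(E)=2q_k\,(3^{2k}-1)(5^{2k}-1)\,r^{2k}u^{2k}.$$
\end{theorem}

The main result of this paper is the following.

\begin{theorem}\label{theo2}
Let $\xi$ be any contact structure on $S^{2n-1}$ and let $U\subset S^{2n-1}$ be a nonempty open set. Let $G_U$ be the discrete group of contactomorphisms of $\xi$ with compact support in $U$. If $n\ge3$, then the restrictions
$$\cT_{4k}\in H^{4k}(G_U,\R),\qquad k=1,2,3,\dots,$$
are algebraically independent. If $n\le2$ and $U$ is a ball, then they all vanish.
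\end{theorem}

The independence passes to $H_c^*(\Diff(S^{2n-1}),\R)$ and to every discrete group of diffeomorphisms containing $G_U$. On Bunke's lattices the torsion classes are bounded, because these lattices are fundamental groups of closed negatively curved manifolds. This does not persist on $G_U$.

\begin{kor}\label{kor}
For $n\ge3$, no nonzero homogeneous polynomial of positive degree in the classes $\cT_{4k}$ is represented by a bounded cocycle on $G_U$.
\end{kor}

For boundedness questions about Euler and Pontryagin classes of flat sphere bundles see \cite{MN,Ma}.

We now outline the proof. We start with a $4$-manifold $P$ with an action of $\Z/15$ whose mapping torus is a homology circle. Let the base circle of this mapping torus vary in a circle bundle. After thickening, we obtain a bundle of flexible Weinstein domains of dimension $2n$. We join these domains to a fixed ball along a family of isotropic circles. The result is contractible and flexible, so its boundary is the standard contact sphere. The torsion of the family is a signed count of circle bundles. Finally, Nariman's Mather--Thurston theorem for contactomorphisms \cite{N1} makes the bundle flat up to bordism.

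The main difficulty is dimension five. Compact supports force the first Chern class of the family to vanish, and no invariant complex structure on $P$ has this property. We therefore replace the group action by a family of Weinstein structures over a lens space. This requires a family of embedded Legendrian knots with arbitrarily many parameters.

Several ideas come from elsewhere. Models like $P$ go back to Conner and Floyd \cite{CF}. The use of flexibility was suggested by the theorem of Casals and Murphy \cite{CM} that the Koras--Russell cubic, which carries a nonlinear $\C^*$-action, is Stein deformation equivalent to $\C^3$. Approximation by zigzags is classical; see \cite{CE,FT}. The use of algebraic $K$-theory to detect families in contact topology goes back to Eliashberg and Gromov \cite{EG}, and has been pursued in high dimensions by Eliashberg and Kragh. The passage to flat bundles follows \cite{N2}.

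\section{Higher torsion and round handles}

Let $E\to B$ be a smooth bundle with closed oriented fibres whose fibrewise cohomology is unipotent. Puchol, Zhang and Zhu \cite{PZZ} define analytic torsion classes $\cT_{4k}(E)$ in this generality. They are represented by the Bismut--Lott form whenever the $L^2$-metric on the fibrewise cohomology is flat. Thus they agree with Bunke's classes for sphere bundles. It is proved in \cite{PZZ} that they satisfy Igusa's axioms \cite{I2}:
\begin{itemize}
\item[(A1)] They are natural under pull-back. In particular they vanish on trivial bundles.
\item[(A2)] If $E=E_1\cup E_2$ is glued from unipotent bundles along their common vertical boundary, then
$$\cT_{4k}(E)=\tfrac12\cT_{4k}(DE_1)+\tfrac12\cT_{4k}(DE_2),$$
where $D$ denotes the fibrewise double.
\item[(A3)] If $E'\to E$ is an oriented linear $S^m$-bundle, then
$$\cT_{4k}(E'\to B)=\chi(S^m)\,\cT_{4k}(E\to B)+\mathrm{tr}^E_B\,\cT_{4k}(E'\to E),$$
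where $\mathrm{tr}^E_B$ is the transfer.
\end{itemize}

In the rest of this section and in the next two, $B=\CP^N$. All bundles over $B$ are unipotent. Let $C_j\subset S^1$ be the subgroup of order $j$ and put
$$L_j=S^{2N+1}/C_j .$$
This lens space is a circle bundle over $B$ with Euler class $\pm ju$.

Let $\cX\to B$ be a bundle of compact oriented $2n$-manifolds. A \emph{round handle of index $i$ over $L_j$} is a bundle $D^i\times D(\eta)$, where $\eta\to L_j$ is an oriented vector bundle of rank $2n-1-i$. It is attached to $\partial\cX$, over $B$, along $S^{i-1}\times D(\eta)$.

\begin{lem}\label{handle}
Attaching such a handle changes $\cT_{4k}(\partial\cX)$ by $2(-1)^iq_k\,j^{2k}u^{2k}$.
\end{lem}

\begin{proof}
In the boundary we replace $S^{i-1}\times D(\eta)$ by $D^i\times S(\eta)$. By (A2) the change is
$$\tfrac12\cT_{4k}\bigl(S^i\times S(\eta)\bigr)-\tfrac12\cT_{4k}\bigl(S^{i-1}\times S(\eta\oplus\R)\bigr).$$
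Apply (A3) twice to each term. The transfer terms vanish by (A1) and because $H^{4k}(L_j,\R)=0$. Each term is therefore $\cT_{4k}(L_j)$ times the product of the Euler characteristics of the two spheres. These products are $4$ and $0$ for even $i$, and $0$ and $4$ for odd $i$. Now use (\ref{circle}).
\end{proof}

\section{Families of isotropic circles and Legendrian knots}

By a \emph{base change} we mean pull-back along a map
$$\CP^{N-1}\to\CP^N,\qquad [z_0:\dots:z_{N-1}]\mapsto[z_0^d:\dots:z_{N-1}^d:0],\qquad d\ge1 .$$
It replaces $L_j$ by $L_{jd}$. Since $N$ is arbitrary, the loss of one dimension is harmless. We keep our notation unchanged after a base change.

\begin{lem}\label{lens}
A fibration over $L_\ell$ with simply connected fibre has a section after a base change.
\end{lem}

\begin{proof}
There is a section over the $2$-skeleton. For $3\le i\le 2N$, the obstruction to extending a section over the $i$-skeleton lies in $H^i(L_\ell,A)=H^i(C_\ell,A)$ for some module $A$.

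By periodicity it has the form $y\cup x$, where $y$ generates $H^2(C_\ell,\Z)$ and $x\in H^{i-2}(C_\ell,A)$. We have $\ell x=0$. The map $L_{\ell^2}\to L_\ell$ given by raising all coordinates to the power $\ell$ pulls $y$ back to a class divisible by $\ell$. Hence it kills the obstruction.

Repeating this finitely often gives a section over the $2N$-skeleton. We then restrict to the part over $\CP^{N-1}$.
\end{proof}

\begin{lem}\label{emb}
Let $n\ge3$. For every $N$ there are an integer $\ell$ and a smooth map $L_\ell\to\R^{2n-1}$ which embeds each fibre of $L_\ell\to B$.
\end{lem}

\begin{proof}
Let $\cE$ be the space of embeddings $S^1\to\R^{2n-1}$, with the circle acting on the source. We need a section of $L_\ell\times_{S^1}\cE\to B$. We use the tower $\cE\to\dots\to\cE_2\to\cE_1$ of embedding calculus. It is continuously natural in the source manifold \cite{BW,Tu}, and it has the following properties \cite{We,GW}.
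\begin{itemize}
\item[(a)] $\cE_1$ is the space of formal immersions, equivalent to $\mathrm{Map}(S^1,S^{2n-2})$.
\item[(b)] The map $\cE\to\cE_j$ is $j(2n-4)$-connected.
\item[(c)] For $j\ge2$, the homotopy fibre of $\cE_j\to\cE_{j-1}$ is naturally a space of sections, prescribed near the fat diagonal, of a fibration over the space of $j$-element subsets of $S^1$. The fibre of this fibration is $(j-1)(2n-3)$-connected.
\end{itemize}
Choose $J$ with $J(2n-4)\ge 2N$ and begin over $\CP^{N+J}$. A constant map to $S^{2n-2}$ gives a section for $\cE_1$.

The space of $j$-element subsets of $S^1$ is a bundle of open $(j-1)$-simplices over $S^1/C_j$. By (c), lifting a section from $\cE_{j-1}$ to $\cE_j$ amounts to finding a section of a fibration over $L_\ell/C_j=L_{\ell j}$. Its fibre is the $(j-1)$-fold loop space of the fibre in (c), and so is simply connected. Lemma \ref{lens} provides the lift after a base change.

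We thus reach a section for $\cE_J$. By (b) it lifts to $\cE$ over $\CP^N$, and we approximate the lift by a smooth one.
\end{proof}

\begin{lem}\label{iso}
Let $M\to B$ be a bundle of cooriented contact manifolds of dimension $2n-1\ge5$, with fibrewise contact distribution $\xi$. Let $\iota:L_\ell\to M$ be an embedding over $B$ such that $c_1(\iota^*\xi)=0$ in $H^2(L_\ell,\Z)$. After a base change, $\iota$ is isotopic over $B$ to an embedding whose circles are isotropic and whose symplectic normal bundle over $L_\ell$ is trivial.
\end{lem}

\begin{proof}
Choose a compatible hermitean structure on $\iota^*\xi$ and trivialize its determinant. Over each point of $L_\ell$ consider the pairs consisting of a special unitary frame $(e_1,\dots,e_{n-1})$ of $\xi$ and a path of nonzero vertical vectors from the tangent vector of the circle to $e_1$. These pairs form a fibration whose fibre is the homotopy fibre of a map $SU(n-1)\to S^{2n-2}$. This fibre is simply connected.

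By Lemma \ref{lens} there is a section after a base change. It makes $\iota$ a family of formal isotropic embeddings, with symplectic normal bundle framed by $e_2,\dots,e_{n-1}$. Circles are subcritical for $n\ge 3$. By Gromov's parametric $h$-principle \cite[Thm.~12.4.1]{EM}, the inclusion of subcritical isotropic embeddings into formal ones is a weak equivalence. This proves the lemma.
\end{proof}

In dimension three there is no such $h$-principle, but the following existence statement suffices.

\begin{lem}\label{leg}
Let $Y\to X$ be a bundle of closed $3$-manifolds over a compact manifold, with a fibrewise contact form $\alpha$. Let $X'\to X$ be a finite covering and $\gamma:X'\times S^1\to Y$ an embedding over $X$. Assume that the tangent field of the circles is homotopic, through nowhere vanishing vertical fields along $\gamma$, to a field nowhere parallel to the Reeb field. Then $\gamma$ is homotopic over $X$ to an embedding whose circles are Legendrian and contain zigzags.
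\end{lem}

\begin{proof}
The complement of a line in $\R^3$ is connected and has convex hull $\R^3$. Gromov's theorem on directed embeddings, in its parametric form \cite[\S19.4]{EM}, therefore applies; compare also \cite{RS}. It says that under our assumption $\gamma$ is isotopic to a family which is nowhere tangent to the Reeb field. Assume that $\gamma$ has this property.

Let $s\in\R/\Z$ be the parameter on the circles and put $f=\alpha(\partial_s\gamma)$. Project $\partial_s\gamma$ to $\ker\alpha$ and rotate it by a compatible complex structure. Extending each circle in this direction gives an annulus transverse to the Reeb field. Choose the second coordinate $y$ on it so that $d\alpha=ds\wedge dy$. On the annulus $\alpha=(f(s)-y)ds+dh$, where $h=0$ on the circle.

Let $z$ be $h$ plus the time of the Reeb flow. We obtain tubular neighbourhoods $\{|y|,|z|<\delta\}$ on which
$$\alpha=dz+(f(s)-y)\,ds .$$
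They depend smoothly on the point of $X'$. For small $\delta$, those lying in the same fibre of $Y$ are disjoint.

Choose $K$ with $\max|f|<K\delta/4$. Fix an embedded Legendrian arc for $d\tilde z-y\,ds$ in $[0,1]\times(-1,1)\times\R$ which runs from $(0,0,0)$ to $(1,0,K)$. We require that $y=0$ near its ends and that its interior lies in $0<s<1$. Its front can be taken to be a stack of zigzags with slopes in $(-1,1)$. For $a>0$ and $b\ne0$, the map $(s,y,\tilde z)\mapsto(as,by,ab\tilde z)$ turns it into an embedded Legendrian arc of width $a$ and rise $abK$, on which $|y|<|b|$.

Divide $\R/\Z$ into $J$ equal intervals $[s_j,s_{j+1}]$. Over the $j$-th one put
$$\tilde z=z+\int_{s_j}^sf,\qquad c_j=\frac JK\int_{s_j}^{s_{j+1}}f .$$
Then $\alpha=d\tilde z-y\,ds$ and $|c_j|<\delta/4$. Starting at $(s_j,0,0)$, concatenate the two rescaled arcs with $a=1/(2J)$ and $b=c_j\pm\delta/2$. Their total rise is $\int_{s_j}^{s_{j+1}}f$, so they end at $y=z=0$.

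These pieces fit together to a smooth Legendrian circle. It is embedded, since the individual arcs lie over intervals with disjoint interiors. It satisfies $|y|<\delta$ and $|z|=O(1/J)$, uniformly on $X'$. For large $J$ it thus lies in the tubular neighbourhood and is homotopic there to the core. The construction depends smoothly on $f$.
\end{proof}

\section{Contact sphere bundles over $\CP^N$}

In this section we prove Theorem \ref{theo1}. Our reference for Weinstein domains is \cite{CE}. A $2n$-dimensional Weinstein cobordism, $n\ge3$, is \emph{flexible} if it is a composition of elementary cobordisms in which the handles of index $n$ are attached along loose Legendrian links \cite{Mu}. We use the Weinstein $h$-cobordism theorem \cite[Cor.~14.2]{CE}: a flexible Weinstein structure on a product cobordism of dimension at least six is homotopic to one without critical points. By Gray stability, the two ends of such a cobordism are contactomorphic.

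We first define $P$. Let $g$ be a generator of $C_{15}$, and let $t\in C_{15}$ act on $\C^2$ by $(t^3,t^5)$. The points $(1,0)$ and $(0,1)$ have stabilizers $C_3$ and $C_5$. Take two copies of the unit ball and join corresponding points of these two orbits by $5+3$ equivariant $1$-handles. This gives an oriented $C_{15}$-manifold $P_0$.

The points of $\partial P_0$ with nontrivial stabilizer form a submanifold of dimension one. Hence a generic loop in $\partial P_0$ is embedded and disjoint from its translates. Choose such a loop running once over a $1$-handle of each type. Attach $2$-handles equivariantly along its $15$ translates, with any framing, and call the result $P$. Let $x_0\in P$ be the centre of the first ball.

\begin{lem}\label{model}
The manifold $P$ is simply connected, its reduced homology is free and concentrated in degree two, and $1-g$ is invertible on $H_2(P,\Z)$.
\end{lem}

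\begin{proof}
The handle decomposition shows that $P$ is equivariantly homotopy equivalent to the unreduced suspension of the join $(C_{15}/C_3)*(C_{15}/C_5)$, which is a connected graph. Thus
$$H_2(P)=\tilde H_0(C_{15}/C_3)\otimes\tilde H_0(C_{15}/C_5).$$
The characteristic polynomial of $g$ on this group is the fifteenth cyclotomic polynomial, whose value at $1$ is $1$.
\end{proof}

By the Wang sequence, the circle through $x_0$ in the mapping torus of $g$ generates the fundamental group, and its inclusion is a homology equivalence.

Put $L=L_{15r}$ and let $C_{15r}$ act on $P$ through $t\mapsto t^r$. The integer $r$ is multiplied by $d$ at each base change. Define
$$\bar P=S^{2N+1}\times_{C_{15r}}P\longrightarrow L ,$$
and define $\bar P_0\subset\bar P$ in the same way. The point $x_0$ gives a section $L\subset\bar P$. Viewed over $B$, the pair $(\bar P,L)$ is a bundle of acyclic pairs. Hence
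\begin{equation}\label{acyclic}
H^*(\bar P,L;A)=0\quad\text{for every abelian group }A .
\end{equation}

\begin{prop}\label{four}
For suitable $r$ there is a bundle $\cP\to L$ of $4$-dimensional Weinstein domains with the following properties.
\begin{enumerate}
\item It is fibre homotopy equivalent to $\bar P$, compatibly with the sections given by $x_0$.
\item Its $0$-handles are parametrized by two copies of $L_{15r}$, its $1$-handles by $L_{3r}$ and $L_{5r}$, and its $2$-handles by $L_r$. The bundles of core discs are trivial. The attaching circles of the $2$-handles contain zigzags.
\item The vertical tangent bundle has $c_1=0$ along the section $x_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an invariant metric on $P$ for which the two balls are Euclidean and the core discs meet the boundaries to which they are attached orthogonally. The class $w_2(P)$ is $g$-invariant, so it vanishes by Lemma \ref{model}. Since $15$ is odd, the action lifts to the unique spin structure. The positive spinors then form an $SU(2)$-bundle $S^+\to\bar P$.

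By Lemma \ref{lens}, after a base change $S^+$ has a unit section over $L$. By (\ref{acyclic}) this section extends over $\bar P$. So $S^+$ is trivialized, and we obtain three orthogonal complex structures $I_1,I_2,I_3$ on the vertical tangent bundle of $\bar P$ satisfying the quaternion relations. In particular $c_1(I_1)=0$. After a homotopy of the section, the $I_j$ are constant on each ball.

Give each ball the standard Weinstein structure defined by $I_1$. Along the core of a $1$-handle, the hermitean complement of the tangent vector is a complex line bundle. Parallel transport in it identifies the contact planes at the two feet. Attach a Weinstein $1$-handle using this identification. All choices are made from contractible spaces, so this can be done over $L$. We obtain a bundle $\cP_0$ of Weinstein domains, diffeomorphic to $\bar P_0$. Its complex structure agrees with $I_1$ along the centres and cores, and is therefore homotopic to $I_1$. If $\nu$ is the outward normal of the boundary, then the Reeb field is homotopic to $I_1\nu$.

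The attaching circles of the $2$-handles of $\bar P$ form an embedding $\gamma:L_r\times S^1\to\partial\cP_0$ over $L$. In the frame $(I_1\nu,I_2\nu,I_3\nu)$, their unit tangent vector is a map
$$v=(v_1,v_2,v_3):L_r\times S^1\to S^2 .$$
We claim that $v$ is null-homotopic after a base change.

Every oriented $2$-plane in the vertical tangent bundle is a complex line for exactly one of the structures $\sum v_jI_j$, $v\in S^2$. Applying this to the tangent planes of the core discs extends $v$ over $L_r\times D^2$. The group $C_r$ acts trivially on $P$ and on its spinors. Thus over $L_r\times\{0\}$ the bundle $S^+$ has a second, constant trivialization, in which the tangent plane of the core is constant. Consequently $v|_{L_r\times\{0\}}$ factors through the map $L_r\to SU(2)$ which compares the two trivializations. Null-homotopies of this map are sections of a fibration with fibre $\Omega S^3$. Lemma \ref{lens} proves the claim.

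The tangent field of $\gamma$ is therefore homotopic to $I_2\nu$, and hence to a field nowhere parallel to the Reeb field. By Lemma \ref{leg} we can replace $\gamma$ by a homotopic family of embedded Legendrian links with zigzags. Attach Weinstein $2$-handles along this family to obtain $\cP$. The framings may differ from those of $P$, but this does not affect the fibre homotopy type.
\end{proof}

We now pass to dimension $2n$. Let $\lambda$, $Z_\cP$ and $\phi:\cP\to[0,1]$ be the fibrewise Liouville form, Liouville field and Morse function. We arrange that $\partial\cP=\{\phi=1\}$, that $\partial\cP_0=\{\phi=c\}$, and that the critical values do not depend on the point of $L$. Extend $\lambda$ to a $1$-form on the total space $\cP$ which vanishes at the fibrewise critical points. Let $dt$ be the angular form on the circles of $L\to B$, and let $\lambda_0$ be the radial Liouville form on a complex vector space. On the fibres of $\cP\times\R\times\C^{n-3}\to B$, with coordinates $p\in\R$ and $z\in\C^{n-3}$, put
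$$\Lambda=\lambda+p\,dt+\lambda_0,\qquad\Phi=\phi+\varepsilon p^2+|z|^2 .$$

The form $d\Lambda$ is symplectic on these fibres. To compute the Liouville field $Z$, write $\lambda=\lambda_t+\mu\,dt$ in a local trivialization over a circle. Then $Z$ preserves $t$, projects to $Z_\cP$, and satisfies
$$Zp=p+h,\qquad h=\mu+\dot\lambda_t(Z_\cP)-d\mu(Z_\cP).$$
The function $h$ vanishes at the zeros of $Z_\cP$, which are nondegenerate. Hence $|h|\le\mathrm{const}\cdot|Z_\cP|$. For some $\delta>0$ independent of $\varepsilon$ we get
$$Z\Phi\ \ge\ \delta|Z_\cP|^2+\varepsilon p^2-\varepsilon h^2+|z|^2 .$$
For small $\varepsilon$, the right side is positive away from the critical circles of $\Phi$. Thus
$$\cW=\{\Phi\le1\}\longrightarrow B$$
is a bundle of Liouville domains. Its fibres are homotopy equivalent to the mapping torus of $g$. The function $\Phi$ is fibrewise Morse--Bott. It decomposes $\cW$ into round handles with the indices and parameter spaces listed in Proposition \ref{four}(2).

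\begin{lem}\label{flex}
The fibres of $\cW$ are homotopic, through Liouville domains, to flexible Weinstein domains.
\end{lem}

\begin{proof}
Fix a circle $S$ of $L$ and let $W$ be the corresponding fibre. We may change the extension of $\lambda$, and we may pull the family back by a self-map of $S$ homotopic to the identity. Both operations change $W$ by a Liouville homotopy. So we can assume that near each critical circle $W$ is the product of $T^*S^1$ with a standard handle. We can also assume that over some arc $A\subset S$ the family is constant, with fibre $P'\supset P_0'$, and that $\lambda$ is pulled back from $P'$ there.

Let $\theta$ be an angular coordinate on a critical circle and let $\kappa$ be a cut-off function supported near that circle. Add a small multiple of $d(\kappa p\sin\theta)$ to $\Lambda$, and the corresponding multiple of $\kappa\cos\theta$ to $\Phi$. This is the usual perturbation of a cotangent bundle \cite[Ex.~11.12]{CE}. It replaces a critical circle of index $i$ by two critical points of indices $i$ and $i+1$. Doing this at all critical circles gives a Weinstein structure with indices at most three. For $n\ge4$ it is subcritical, hence flexible.

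Let $n=3$. The $2$-handles of $P'$ are permuted cyclically along $S$, so there is one critical circle of index two and one resulting point of index three. On $\{p=0\}$ the perturbation only adds a multiple of $\kappa\sin\theta\,\partial_\theta$ to $Z$. The stable manifold of this circle is therefore unchanged. It splits into a slice $\{\theta=\theta_0\}$, which is the stable disc of the new point of index two, and the stable disc of the point of index three. Choose $\theta$ so that the slice does not lie over $A$.

The backward Liouville flow embeds the whole contact manifold
$$\bigl(T^*A\times\partial P'_0,\ p\,dt+\lambda\bigr)$$
into the level set $\{\Phi=c\}$. Its image misses the slice $\{\theta=\theta_0\}$. The forward flow therefore carries it into a level set between the two new critical values. There the attaching sphere of the $3$-handle meets it in the product of the zero section $A$ with the attaching link of the $2$-handles of $P'$.

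This link contains a zigzag in a Darboux chart. The product of that chart with $T^*A$ contains a loose chart; the size condition in the definition \cite[\S7.7]{CE} holds because $p$ ranges over all of $\R$. So the attaching sphere is loose.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
The section $x_0$, together with $z=0$ and the positive value of $p$ for which $\Phi=1$, defines an embedding $L\to\partial\cW$ over $B$. Along it, the contact distribution is stably isomorphic to the vertical tangent bundle of $\cP$. So it has $c_1=0$ by Proposition \ref{four}(3).

After a base change, Lemma \ref{emb} gives a second embedding
$$L\to B\times\R^{2n-1}\subset B\times\partial D^{2n},$$
along which the contact distribution is trivial. By Lemma \ref{iso} we may assume that both families consist of isotropic circles and have trivial symplectic normal bundles.

Consider the product of the fibrewise cotangent bundle of $L$ with Weinstein's $1$-handle in dimension $2n-2$. It is a subset of $L\times\R\times\R^2\times\C^{n-2}$, with Liouville form
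$$p\,dt+2y\,dx+x\,dy+\lambda_0 .$$
The hypersurfaces $x=\pm1$ are standard neighbourhoods of isotropic circles. The isotropic neighbourhood theorem \cite[\S2.5]{Ge}, whose proof works with compact parameters, identifies them near these circles with neighbourhoods of our two families. We attach this handle to $(B\times D^{2n})\sqcup\cW$ and obtain a bundle $\cX\to B$ of Liouville domains. In each fibre this is a Liouville connect sum \cite{Av}, which adds one Weinstein handle of index one and one of index two. Put $E=\partial\cX$.

A fibre $X$ of $\cX$ is homotopy equivalent to the mapping torus of $g$ with a disc attached along the circle through $x_0$. It is contractible by Lemma \ref{model}. By Lemma \ref{flex}, it is Liouville homotopic to a domain obtained from $D^{2n}$ by attaching a flexible Weinstein cobordism. All handles have index at most $n$, and $n\ge3$, so $\partial X$ is simply connected. The cobordism is thus a product by the $h$-cobordism theorem. By the Weinstein $h$-cobordism theorem, $\partial X$ is the standard contact sphere.

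The construction has not changed a neighbourhood of $B\times\{\infty\}$. By the contact disc theorem \cite[\S2.6]{Ge}, the identification of one fibre with the standard sphere can be chosen to be the identity near $\infty$. Gray stability relative to a neighbourhood of $\infty$ now shows that $E$ has structure group $G$.

Finally, $\cX$ is obtained from $B\times D^{2n}$ by attaching the following round handles: two of index $0$ over $L_{15r}$, three of index $1$ over $L_{3r}$, $L_{5r}$ and $L_{15r}$, and one of index $2$ over $L_r$. Lemma \ref{handle} gives
$$\cT_{4k}(E)=2q_k\bigl(2\cdot15^{2k}-3^{2k}-5^{2k}-15^{2k}+1\bigr)r^{2k}u^{2k}.$$
Restricting to $\CP^{2k}$ proves the theorem.
\end{proof}

\section{Cohomology classes of discrete contactomorphism groups}

In this section $B$ denotes an arbitrary closed manifold. We recall Bunke's cocycle. The trivial sphere bundle over the space of unit volume metrics on $S^{2n-1}$ has a tautological vertical metric, and its torsion form is closed and invariant under diffeomorphisms. Fix a metric $g_0$. The value of the cocycle on $(f_0,\dots,f_{4k})$ is the integral of this form over the simplex of normalized convex combinations of the metrics $f_i(g_0)$. The next lemma is the argument of \cite[\S3]{Bu}, stated for a general base.

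\begin{lem}\label{compare}
If $E\to B$ is a flat sphere bundle, then the pull-back of the group cohomology class $\cT_{4k}$ by its holonomy is $\cT_{4k}(E)$.
\end{lem}

\begin{proof}
A vertical metric of volume one is an equivariant map from the universal cover of $B$ to the space of metrics. It pulls the universal torsion form back to a torsion form of $E$. Triangulate $B$. There is a second equivariant map which sends the vertices into the orbit of $g_0$ and the simplices to Bunke's simplices. Normalized convex combinations give an equivariant homotopy between the two maps. The lemma follows from Stokes' theorem.
\end{proof}

We use the following theorem of Nariman \cite[Thm.~1.9]{N1}. Let $\Gamma$ be the groupoid of germs of coorientation preserving contactomorphisms of $\R^{2n-1}$, and let $B\Gamma\to BU(n-1)$ classify the transverse contact distribution. Let $\cS$ be the space of lifts to $B\Gamma$ of the classifying map of the standard contact distribution on $\R^{2n-1}$ which agree, outside a compact set, with the lift given by the foliation by points. Then the natural map
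\begin{equation}\label{MT}
\mathrm{hofib}(BG^\delta\to BG)\longrightarrow\cS
\end{equation}
is a homology isomorphism. Here $G^\delta$ is $G$ with the discrete topology.

\begin{prop}\label{flat}
Let $n\ge3$ and $k\ge1$. There is a flat sphere bundle $E_k\to B_k$ with holonomy in $G$, over a closed connected oriented $4k$-manifold, such that $\langle\cT_{4k}(E_k),[B_k]\rangle\ne0$.
\end{prop}

\begin{proof}
Let $E\to\CP^{2k}$ be the bundle of Theorem \ref{theo1}, and let $E^\circ$ be the complement of the section at infinity. Near infinity, the fibrewise contact distribution of $E^\circ$ has the standard framing of $\R^{2n-1}$. The obstructions to extending this framing over $E^\circ$ lie in the groups
$$H^{2j}\bigl(\CP^{2k},\pi_{2n-2+2j}U(n-1)\bigr),\qquad j\ge0 .$$
The obstruction for $j=0$ vanishes, since the framing extends over one fibre. The remaining coefficient groups are finite. The self-map of $\CP^{2k}$ which raises the coordinates to the power $d$ multiplies $H^{2j}$ by $d^j$. Pulling back by such maps kills the obstructions one at a time and keeps $\cT_{4k}(E)$ nonzero. So we may assume that the framing extends.

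Let $\cS_E\to\CP^{2k}$ be the fibration with fibre $\cS$ obtained by forming spaces of lifts fibrewise, and let $F$ be the homotopy fibre of $B\Gamma\to BU(n-1)$. In terms of the framing, a section of $\cS_E$ is a map $E^\circ\to F$ which agrees near infinity with a fixed map $\R^{2n-1}\to F$. This fixed map is null-homotopic, so a section exists.

Let $Y$ be the homotopy pull-back of $\CP^{2k}\to BG\leftarrow BG^\delta$. The pull-back of $E$ to $Y$ is flat, and its flat structure defines a map $Y\to\cS_E$ over $\CP^{2k}$. On the fibres this is the map (\ref{MT}). By the Serre spectral sequence it is a homology isomorphism. Since $\cS_E$ has a section, the fundamental class of $\CP^{2k}$ lifts to $H_{4k}(Y,\Z)$.

By Thom's theorem, a nonzero multiple of this lift is represented by a closed oriented manifold. We obtain a map $B_k\to\CP^{2k}$ of nonzero degree from one of its components, such that the pull-back of $E$ is isomorphic to a flat bundle with holonomy in $G$. The map and the isomorphism can be taken to be smooth, and the proposition follows from (A1).
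\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $n\ge3$ and let $R$ be a nonzero homogeneous polynomial of positive degree in the classes $\cT_{4k}$. Choose a nonzero term $a\,\cT_{4k_1}\cdots\cT_{4k_s}$ of $R$ with the largest possible number $s$ of factors.

The holonomy group of each $E_{k_i}$ is finitely generated, so it is supported in a compact subset of $\R^{2n-1}$. Using contact dilations and Darboux charts, we transplant these $s$ groups into disjoint balls in $U$. They then commute and define a flat bundle $E$ over
$$B=B_{k_1}\times\dots\times B_{k_s}$$
with holonomy in $G_U$. This bundle is trivial outside the balls. Applying (A2) to $E$ and to each $E_{k_i}$ gives
$$\cT_{4k}(E)=\sum_{i=1}^s\mathrm{pr}_i^*\,\cT_{4k}(E_{k_i})\qquad\text{for all }k .$$

Expand a monomial of $R$ using this formula. It can be nonzero on $[B]$ only if each $B_{k_i}$ receives at least one factor. By the choice of $s$, it then has exactly $s$ factors, and their degrees are $4k_1,\dots,4k_s$. So only the chosen term contributes. Its value is a positive integer times
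$$a\prod_{i=1}^s\langle\cT_{4k_i}(E_{k_i}),[B_{k_i}]\rangle\ne0 .$$
By Lemma \ref{compare}, $R$ is nonzero in $H^*(G_U,\R)$.

Now let $n\le2$ and let $U$ be a ball. The group of compactly supported diffeomorphisms of $U$ is weakly contractible. For $n=2$ this is Hatcher's theorem \cite{Ha}. Every flat bundle over a closed manifold with holonomy in $G_U$ is therefore smoothly trivial. Such manifolds span the real homology of $G_U$, so the classes vanish by Lemma \ref{compare}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kor}]
We use Monod's criterion \cite[Cor.~5]{Mo}. Suppose that a group acts faithfully on a set, that every finite subset of the group can be conjugated to have support in a subset $V$, and that some element $f$ satisfies $f^j(V)\cap V=\emptyset$ for all $j\ge1$. Then the real bounded cohomology of the group vanishes in positive degrees.

Let $D\subset U$ be a round ball about the origin of a Darboux chart. Cut off the Hamiltonian of the contracting contact dilation near $\partial D$, and let $f$ be the time-one map. A sufficiently small ball $V$ close to the origin, and not containing it, is disjoint from its forward iterates. Any compact subset of $D$ can be moved into $V$ by a cut-off dilation followed by a contact isotopy supported in $D$. So the criterion applies to $G_D$.

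A bounded class of positive degree on $G_U$ therefore restricts to zero on $G_D$. By Theorem \ref{theo2}, applied to $D$, our polynomials do not.
\end{proof}

\noindent\underline{Remarks:}
\begin{itemize}
\item By (A2), transplanting the flat bundles $E_k$ into a Darboux ball of any closed cooriented contact manifold of dimension $2n-1$ does not change their torsion. Thus, for the classes of \cite{PZZ} and a Darboux ball $U$, the independence statement and Corollary \ref{kor} hold on every such manifold of dimension at least five.
\item The classes in Theorem \ref{theo2} are pulled back from the classifying space of the topological group. Hence $H^*(B\Cont_c(\R^5),\R)$ contains a polynomial ring with one generator in each positive degree divisible by four.
\item Bunke's lattices act real analytically. Our method uses compact supports and gives no information about real analytic actions. Whether $\cT_{4k}$ is nonzero on the discrete group of analytic diffeomorphisms when $2k>n$ is not decided here.
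\end{itemize}

\end{document}
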